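\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\Z}{\mathbb Z}

\title{On Minimal Polynomials of Permutations\\in Arbitrary Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 10^4$ and let $F$ be an algebraically closed field of any characteristic. We find the minimal polynomial of every element of $S_n$ or $A_n$ in every irreducible representation over $F$. It is given by one formula, apart from nine explicit families of exceptions. The cycle type is unrestricted, and the order of the element may be divisible by the characteristic. For $n$-cycles in $S_n$ the bound $n\geq 90$ suffices, which gives a modular version of theorems of Klyachko and Swanson.
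\end{abstract}

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p\geq0$. The simple $FS_n$-modules $D^\lambda$ are indexed by the $p$-regular partitions $\lambda$ of $n$, and $d=n-\lambda_1$ is called the \emph{level} of $D^\lambda$. Our aim is to find the minimal polynomial of a permutation $g$ on $D^\lambda$. Tensoring with the sign module only multiplies the operator by $\sgn(g)$. We may therefore suppose that $D^\lambda$ is \emph{reduced}, meaning that its level is at most that of $D^\lambda\otimes\sgn$.

For a cycle type $\mu$, define
\[
P_{\mu,d}(x)=\lcm\bigl\{\,x^{\lcm(\mu_i\,:\,i\in I)}-1 \bigm| I \text{ a set of at most $d$ indices}\,\bigr\}\in F[x].
\]
Call a prime $\ell$ \emph{isolated} if $\ell$ is a part of $\mu$ and divides no other part. Put $\beta_n=(\lfloor n/2\rfloor+1,\lceil n/2\rceil-1)$ and $\gamma_n=(\beta_{n-1},1)$, and let $\Phi_m$ be the $m$th cyclotomic polynomial. When $p=0$, we agree that $p$ divides no positive integer and that $1$ is the only power of $p$.

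\begin{theorem}\label{thm:main}
Let $n\geq10^4$, let $D^\lambda$ be reduced of level $d$, and let $g\in S_n$ have cycle type $\mu$ and order $o$. Let $t$ be the product of the isolated primes in $\{3,5\}$. Then the minimal polynomial $Q$ of $g$ on $D^\lambda$ equals $P=P_{\mu,d}$, with the following exceptions (the parts of $\mu$ may be in any order):
\begin{enumerate}
\item $\lambda=(n-1,1)$, $\mu=(n)$, where $Q=P/(x-1)^2$ if $p\mid n$ and $Q=P/(x-1)$ otherwise;
\item $\lambda=(n-1,1)$, $\mu=(a,b)$, $p\mid \frac{n}{\gcd(a,b)}$, where $Q=P/(x-1)$;
\item $\lambda=\mu=(n-2,2)$, $n$ odd, where $Q=P/(x+1)^2$ if $p\mid n-2$ and $Q=P/(x+1)$ otherwise;
\item $\lambda=(n-2,2)$, $\mu=(a,b,2)$, $a$ odd, $b$ odd or $b=2$, $p\mid\frac{n-2}{\gcd(a,b)}$, where $Q=P/(x+1)$;
\item $\lambda=(n-2,2)$, $\mu=(n-m,m)$, $m\in\{3,4\}$, $\gcd(m,n)=1$, $p\mid n-2$, where $Q=P/\Phi_m$;
\item $\lambda=(n-2,1,1)$, $\mu=(n-m,m)$, $m\in\{2,3,4\}$, $\gcd(m,n)=1$, $p\mid n$, where $Q=P/\Phi_3$ if $m=3$ and $Q=P/(x+1)$ otherwise;
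\item $\lambda=(n-3,3)$, $\mu=(n-5,3,2)$, $\gcd(n-5,6)=1$, $p\mid n-4$, where $Q=P/\Phi_6$;
\item $p=2$, $\lambda=\beta_n$, $t>1$, where $Q=\Phi_t(x^{o/t})$;
\item $p=2$, $\lambda=\gamma_n$, $t=15$, where $Q=(x^o-1)/(x^{o/15}-1)$.
\end{enumerate}
\end{theorem}

Thus we obtain all eigenvalues of $g$, together with the size of the largest Jordan block for each of them. Every simple $FA_n$-module is a summand of the restriction of a reduced $D^\lambda$, so the next theorem settles the alternating groups in the same range.

\begin{theorem}\label{thm:alt}
Let $n\geq10^4$ and $g\in A_n$. On each simple summand of the restriction of $D^\lambda$ to $A_n$, the element $g$ has the same minimal polynomial as on $D^\lambda$.
\end{theorem}

These theorems concern the following problem.

\begin{problem}[Tiep and Zalesskii {\cite[Problem 1.1]{TZ}}]\label{prob}
Classify the irreducible representations $\rho$ of a group $G$ and the elements $g\in G$ for which the minimal polynomial of $\rho(g)$ has degree smaller than the order of $g$ modulo the centre.
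\end{problem}

For $S_n$ and $A_n$ in characteristic $0$ the answer is known for all $n$. Klyachko \cite{Kl} decided when an $n$-cycle has an eigenvalue of order $n$, and Swanson \cite{Sw} found all its eigenvalues. Yang and Staroletov \cite{YS} treated powers of cycles, and Amrutha, Prasad and Velmurugan \cite{APV1,APV2} treated the eigenvalue $1$. Velmurugan \cite[Theorems 1.1 and 1.2]{V} solved the problem when every part of $\mu$ divides the largest part. Staroletov \cite{St} then removed this hypothesis, and the case $p=0$ of Theorems \ref{thm:main} and \ref{thm:alt} is due to him. Prasad, Velmurugan and Staroletov \cite{PVS} have since settled the complex spin representations. Their infinite families of exceptions have the same form as our cases 8 and 9.

In positive characteristic, the earlier results we know of concern special elements. Wales \cite{W} treated $3$-cycles. Kleshchev and Zalesski \cite{KZ} treated elements of order $p$, and elements of order $4$ when $p=2$. Thompson \cite{Th} treated $\ell$-cycles in $A_\ell$ for primes $p<\ell<2p$; see the account in \cite{PVS}. Theorems \ref{thm:main} and \ref{thm:alt} cover all elements and all $p$. We do not settle small degrees. Since characteristic $p>n$ behaves like characteristic $0$, what remains of Problem \ref{prob} for $S_n$ and $A_n$ is the finite set of pairs $0<p\leq n<10^4$.

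For the permutations considered in \cite{V}, which include all elements of prime power order, $P_{\mu,d}=x^o-1$ whenever $d\geq1$. The only exceptions that survive are cases 1 and 2, and case 8 for a $3$-cycle or a $5$-cycle. For $n$-cycles we get a much smaller bound on $n$.

\begin{theorem}\label{thm:cycle}
Let $n\geq90$ and let $D^\lambda$ be reduced of level $d$. The minimal polynomial of an $n$-cycle on $D^\lambda$ is $x^n-1$ if $d\geq2$, and $(x^n-1)/\gcd(x^n-1,(x-1)^2)$ if $d=1$.
\end{theorem}

The proofs in \cite{V,St} rest on the Littlewood--Richardson rule, which is not available for the modules $D^\lambda$. We replace it by two tools. For small level we write down explicit matrix coefficients. For large level we find $y,z\in FS_n$ such that $zg^iy=0$ whenever $g^i\neq1$, while $zy$ does not annihilate $D^\lambda$. No new machine computation is used.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:ingr} develops the two tools. Theorems \ref{thm:cycle}, \ref{thm:main} and \ref{thm:alt} are proved in Sections \ref{sec:cycle}, \ref{sec:main} and \ref{sec:alt}.

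\section{Notation and Preliminaries}\label{sec:prelim}

Let $\Omega=\{1,\dots,n\}$. We identify the cycles of $g$, fixed points included, with its orbits on $\Omega$. The points of a cycle $A$ of length $m$ are written $a_i$ or simply $i$, with $i\in\Z/m$ and $ga_i=a_{i+1}$. Throughout, $V=D^\lambda$, and $d,o,P,Q$ are as in Theorem \ref{thm:main}. Intervals $[a,b]$ consist of integers.

Let $M^\lambda$ be the module with the $\lambda$-tabloids as an orthonormal basis, and let $S^\lambda\subseteq M^\lambda$ be the Specht module. We use three facts from \cite[11.5, 12.1, 17.18]{J}.
\begin{itemize}
\item[(F1)] For $p$-regular $\lambda$, the module $D^\lambda=S^\lambda/(S^\lambda\cap S^{\lambda\perp})$ is simple and self-dual.
\item[(F2)] If $D^\lambda$ is a composition factor of $M^\alpha$, then $\lambda$ dominates $\alpha$.
\item[(F3)] For $j\geq2$ and $1\leq k\leq\lambda_j$, consider the map sending a tabloid to the sum of all tabloids obtained by moving $k$ entries from row $j$ to row $j-1$. The intersection of the kernels of these maps is $S^\lambda$.
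\end{itemize}
A $\lambda$-tabloid has $d$ entries below its first row, and they meet at most $d$ cycles. Hence $P(g)$ annihilates $M^\lambda$, and
\begin{equation}\label{eq:upper}
Q\mid P\mid x^o-1.
\end{equation}
Call a root of $P$ \emph{full} if it has the same multiplicity in $Q$ as in $P$. For a root $\zeta$ of $P$, put
\[
N_\zeta=\sum_{i=0}^{o-1}\zeta^{-i}g^i .
\]
Up to a nonzero scalar, this is $(x^o-1)/(x-\zeta)$ evaluated at $g$. So $\zeta$ is full if $N_\zeta V\neq0$.

Let $F[x]$ act on sequences $f\colon\Z\to F$ by $(xf)(i)=f(i+1)$. By (F1), $Q$ generates the annihilator of the space of \emph{coefficients} of $V$, which is spanned by the sequences $i\mapsto\langle g^iv,v'\rangle$ with $v,v'\in S^\lambda$. Let $\delta_m$ be the indicator sequence of $m\Z$. It generates the module of all sequences of period $m$, and this module is isomorphic to $F[x]/(x^m-1)$. For $\eta\in F^\times$ and a power $q$ of $p$, put
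\[
f_{\eta,q}(i)=\eta^i\delta_q(i).
\]
The annihilator of $f_{\eta,q}$ is generated by $x^q-\eta^q=(x-\eta)^q$.

\section{Ingredients for the proofs}\label{sec:ingr}

We begin with the tool for small level. For $e$-tuples $\mathbf a,\mathbf b$ of distinct points, put $[\mathbf a,\mathbf b]=\pi\in S_e$ if $a_j=b_{\pi(j)}$ for all $j$, and put $[\mathbf a,\mathbf b]=0$ if the underlying sets differ. Extend this to a bilinear map with values in $FS_e$. A \emph{basic tensor} of degree $e$ on $X\subseteq\Omega$ is a linear combination of tuples of the form
\[
(a_1-b_1)\otimes\dots\otimes(a_e-b_e),
\]
where the $2e$ points are distinct and lie in $X$.

\begin{definition}
For a $g$-stable set $X$, let $R_e(X)$ consist of the sequences $f\colon\Z\to F$ such that $i\mapsto f(i)\cdot 1_{S_e}$ is a linear combination of sequences $i\mapsto[g^iu,u']$, with $u,u'$ basic tensors of degree $e$ on $X$.
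\end{definition}

This is an $F[x]$-module, and $1\in R_0(X)$. Concatenating tuples shows that, for the pointwise product,
\begin{equation}\label{eq:prod}
R_e(X)R_{e'}(Y)\subseteq R_{e+e'}(X\cup Y)\qquad\text{if }X\cap Y=\emptyset .
\end{equation}

\begin{proposition}\label{prop:test}
Write $\lambda=(n-d,\nu)$.
\begin{enumerate}
\item[(a)] Every sequence in $R_d(\Omega)$ is annihilated by $Q$.
\item[(b)] If $[N_\zeta u,u']$ does not annihilate $D^\nu$ for some basic tensors $u,u'$ of degree $d$, then $\zeta$ is full.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a $\nu$-tabloid $w$ and a $d$-tuple $\mathbf a$, replace each entry $j$ of $w$ by $a_j$, and add a first row containing the unused points. Call the resulting $\lambda$-tabloid $w(\mathbf a)$, and extend bilinearly.

If $w\in S^\nu$ and $u$ is basic, then $w(u)\in S^\lambda$ by (F3). Indeed, the maps with $j\geq3$ kill $w(u)$ because $w\in S^\nu$. The maps with $j=2$ kill it because, once the entry in position $k$ has moved to the first row, the terms with $a_k$ and with $b_k$ cancel. By construction,
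\[
\langle g^iw(u),w'(u')\rangle=\langle[g^iu,u']\,w,w'\rangle\qquad(w,w'\in S^\nu).
\]
Since $\nu$ is $p$-regular, both statements follow from (F1).
\end{proof}

\begin{lemma}\label{lem:R}
Let $A$ be a cycle of length $m$.
\begin{enumerate}
\item[(a)] If $\eta^m=1\neq\eta$ and $q$ is a power of $p$ dividing $m$, then $f_{\eta,q}\in R_1(A)$.
\item[(b)] If $2\leq e\leq(m-5)/2$, then $\delta_m\in R_e(A)$.
\item[(c)] If $m\geq5$ and $B$ is another cycle with $|B|\geq2$, then $\delta_m\in R_2(A\cup B)$.
\item[(d)] If $B,C$ are two other cycles of length $m$ and $1\leq e\leq\max(1,m-1)$, then $\delta_m\in R_e(A\cup B\cup C)$.
\item[(e)] Let $A,X,Y$ be disjoint and $g$-stable, with $2e<|X|$ and $2e'<|Y|$. If $f$ has period $m$, then $fR_e(X)R_{e'}(Y)\subseteq R_{e+e'+1}(A\cup X\cup Y)$.
\end{enumerate}
\end{lemma}

In (b), (c) and (d) it follows that the module contains every sequence of period $m$.

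\begin{proof}
(a) Taking $u=u'=a_0-a_1$ gives $(1-x)(1-x^{-1})\delta_m$. The submodule that this generates contains the whole generalized $\eta$-eigenspace of $F[x]\delta_m$.

(b) Take
\[
u=\bigotimes_{j=0}^{e-1}(a_{2j}-a_{2j+1}),\qquad
u'=\Bigl(\bigotimes_{j=0}^{e-2}(a_{2j}-a_{2j-1})\Bigr)\otimes(a_{2e}-a_{2e-1}).
\]
The points of $g^iu$ form an arc, whose complement is an arc of $m-2e\geq5$ points. If $[g^iu,u']\neq0$, this complement contains none of the $e$ pairs used in $u'$. An arc containing none of these pairs either has at most four points or lies in $\{a_{2e},\dots,a_{m-1}\}$. Hence $m\mid i$. For $i=0$, a tuple of $u'$ that contributes must contain $a_0$, hence not $a_1$, hence $a_2$, and so on. So only $(a_0,a_2,\dots,a_{2e-4},a_{2e-1})$ contributes, and $[u,u']=1$.

(c) Take $u=(a_0-a_4)\otimes(a_1-a_2)$ and $u'=(a_0-b_0)\otimes(a_1-b_1)$. The only tuple of $u'$ inside $A$ is $(a_0,a_1)$. It is also the only tuple of $u$ whose two points are adjacent.

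(d) Take $u=\bigotimes_{j=0}^{e-1}(a_j-b_j)$ and $u'=\bigotimes_{j=0}^{e-1}(a_j-c_j)$. Only tuples inside $A$ contribute, and no nontrivial rotation of $A$ preserves $\{a_0,\dots,a_{e-1}\}$.

(e) Let $u_1,u_1'$ be basic of degree $e$ on $X$, and let $u_2,u_2'$ be basic of degree $e'$ on $Y$. Choose $b\in X$ not used in $u_1$ and $c\in Y$ not used in $u_2'$. Pair $g^i((a_j-b)\otimes u_1\otimes u_2)$ with $(a_0-c)\otimes u_1'\otimes u_2'$. Counting entries in $X$ and in $Y$ shows that the terms involving $b$ or $c$ contribute nothing. What remains is $\delta_m(i+j)$ times the product of $[g^iu_1,u_1']$ and $[g^iu_2,u_2']$. Now take linear combinations.
\end{proof}

We turn to the tool for large level. Disjoint involutions are also used to measure the size of a module in \cite{KLT}, and the commutator argument in Lemma \ref{lem:step} is in the spirit of \cite{FL}.

\begin{definition}
The module $V$ is \emph{$r$-deep} if $\Alt(Y)$ fixes no nonzero vector of $V$ whenever $Y\subseteq\Omega$ and $|Y|\geq n-r$.
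\end{definition}

\begin{lemma}\label{lem:deep}
If $V$ is reduced of level $d\geq1$, then $V$ is $(d-1)$-deep.
\end{lemma}

\begin{proof}
Suppose that $|Y|=n-d+1$ and that $\Alt(Y)$ has a nonzero fixed space. This space contains a line on which $\Sym(Y)$ acts trivially or by the sign. So $V$ or $V\otimes\sgn$ is a quotient of $M^{(n-d+1,1^{d-1})}$. By (F2) it has level less than $d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:step}
Let $V$ be $r$-deep and let $y\in F\Sym(X)$ be nonzero on $V$. Let $\pi\in S_n$ move a point outside $X$, and suppose that $|X\cup\supp\pi|\leq r$. Then $y(1+\pi)$ and $(1-\pi)y$ are nonzero on $V$.
\end{lemma}

\begin{proof}
Let $a\notin X$ be moved by $\pi$, and let $Y$ be the complement of $X\cup\supp\pi$. Suppose that $y\pi=-y$ on $V$. For $b\in Y$, the transposition $\tau=(a\,b)$ commutes with $y$, so $y\tau\pi\tau\pi^{-1}=y$ on $V$. The element $\tau\pi\tau\pi^{-1}$ is a $3$-cycle on $\{a,\pi a,b\}$. As $b$ varies, these $3$-cycles generate $\Alt(Y\cup\{a,\pi a\})$. Hence $\rho y=y\rho=y$ on $V$ for all $\rho\in\Alt(Y)$. So $\Alt(Y)$ fixes every vector of $yV\neq0$, a contradiction. The other statement is proved in the same way, multiplying on the left.
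\end{proof}

\begin{definition}
An \emph{admissible pair} $(\cS,\cT)$ consists of two disjoint sets of involutions with the following properties. The members of each set have pairwise disjoint supports, and $\cS\cup\cT$ can be ordered so that each member moves a point fixed by all earlier members. The \emph{support} of the pair is the set of points moved by its members, and its \emph{size} is the number of these points. The pair \emph{detects} $w\in S_n$ if $w\tau w^{-1}\in\cS$ for some $\tau\in\cT$.
\end{definition}

For transpositions, the ordering condition holds when they form a forest. A union of admissible pairs with disjoint supports is admissible. Put
\[
z_\cS=\prod_{\tau\in\cS}(1-\tau),\qquad y_\cT=\prod_{\tau\in\cT}(1+\tau).
\]

\begin{proposition}\label{prop:pair}
Let $(\cS,\cT)$ be an admissible pair.
\begin{enumerate}
\item[(a)] If the pair detects $w$, then $z_\cS\,w\,y_\cT=0$.
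\item[(b)] Let $V$ be $r$-deep and let $y\in F\Sym(X)$ be nonzero on $V$. If the pair has size at most $r-|X|$ and its support avoids $X$, then $z_\cS\,y\,y_\cT$ is nonzero on $V$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) holds because $(1-w\tau w^{-1})w(1+\tau)=w(1-\tau^2)=0$. For (b), apply Lemma \ref{lem:step} to the members of $\cS\cup\cT$ in the given order.
\end{proof}

\begin{lemma}\label{lem:onecycle}
Let $A$ be a cycle of length $m$, where $m=8$ or $m\geq10$. There is an admissible pair supported in $A$, of size at most $m/5+24$, which detects $g^i$ whenever $m\nmid i$.
\end{lemma}

\begin{proof}
Put $H=(m+1)/2$ for odd $m$, and $H=(m-2)/2$ for even $m$. We choose $b\geq3$ and a set $J\subseteq[0,H-b]$ that contains both endpoints and whose consecutive elements differ by numbers in $[3,b]$. If $H\leq12$, take $b=H$ and $J=\{0\}$ for even $m$, and $b=H-3$ and $J=\{0,3\}$ for odd $m$. If $H\geq13$, take $b=10$ and use $\lceil(H-10)/10\rceil$ gaps that are as equal as possible. In all cases $2b<m$.

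Let $U=(2J+2)\cup(2J-1)$, with the element $2(H-b)+5$ added if $m$ is even. Put
\[
\cS=\{(2j\ \ 2j+1):0\leq j<b\},\qquad \cT=\{(-u\ \ 1-u):u\in U\}.
\]
The elements of $U$ lie in $[-1,m-3]$ and differ by at least $3$, so the members of $\cT$ have disjoint supports. The element $g^i$ is detected exactly when $i$ is congruent modulo $m$ to some $u+2j$. For odd $m$, these sums are the even numbers in $[2,m+1]$ and the odd numbers in $[-1,m-2]$. For even $m$, they are the even numbers in $[2,m-2]$ and the odd numbers in $[-1,m+1]$. So they represent precisely the nonzero residues. In particular $\cS\cap\cT=\emptyset$. As $2b<m$, the union $\cS\cup\cT$ is a proper subgraph of the $m$-gon, hence a forest.

If $H\leq12$, then $m\leq26$ and the size is at most $m\leq m/5+24$. Otherwise $|J|\leq(H+9)/10$. The member $(1\ 2)$ of $\cT$ adds no new point to the support of $\cS$, so the size is at most $18+2|U|\leq m/5+24$.
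\end{proof}

\section{Proof of Theorem \ref{thm:cycle}}\label{sec:cycle}

\begin{lemma}\label{lem:natural}
Let $n\geq3$ and $\lambda=(n-1,1)$. If $\mu=(n)$, then $Q=(x^n-1)/\gcd(x^n-1,(x-1)^2)$. If $\mu=(a,b)$, the multiplicity of $1$ in $Q$ is one less than in $x^o-1$ when $p\mid n/\gcd(a,b)$, and is the same as in $x^o-1$ otherwise.
\end{lemma}

\begin{proof}
The module $S^\lambda$ is spanned by differences of points. For $\mu=(n)$, the module of coefficients is therefore generated by $(x-1)^2\delta_n$. For $\mu=(a,b)$, it is generated by $(x-1)\delta_a$, $(x-1)\delta_b$ and $\delta_a+\delta_b$. The first two show that the multiplicity drops by at most one. It drops exactly when $N_1V=0$, that is, when $\sum_{i=0}^{o-1}(\delta_a+\delta_b)(i)=n/\gcd(a,b)$ vanishes in $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
For $d=1$ use Lemma \ref{lem:natural}. If $2\leq d\leq(n-5)/2$, then $Q$ annihilates $\delta_n$ by Lemma \ref{lem:R}(b) and Proposition \ref{prop:test}, so $Q=x^n-1$.

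Otherwise $d-1\geq n/2-3\geq n/5+24$. Take the pair of Lemma \ref{lem:onecycle}. By Lemma \ref{lem:deep} and Proposition \ref{prop:pair}, $z_\cS y_\cT$ is nonzero on $V$. If $\alpha=\sum_{i=0}^{n-1}c_ig^i$ annihilates $V$, then so does $z_\cS g^{-i}\alpha y_\cT=c_iz_\cS y_\cT$. Hence every $c_i$ is zero.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Call a cycle $A$ \emph{long} if $|A|\geq11$, and \emph{short} otherwise. For a long cycle put $c(A)=\lfloor(|A|-5)/2\rfloor\geq3$. If $n'$ points lie in short cycles, put
\[
K(g)=\sum_{A\text{ long}}c(A)+\max\Bigl(0,\frac{n'-200}{6}\Bigr).
\]
We first treat the levels up to $K(g)$. Write $\sigma=(1\,2)\in S_d$.

\begin{lemma}\label{lem:small}
Let $n>80$ and $1\leq d\leq K(g)$. A root $\zeta$ of $P$ is full unless one of the following holds.
\begin{enumerate}
\item[(L1)] $d=1$, $\zeta=1$, and $\mu$ has at most two parts.
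\item[(L2)] $d=2$, $\zeta=-1$, and $\mu=(n-2,2)$ or $(a,b,2)$, with every part odd or equal to $2$. If $p=2$, only one part is even.
\item[(L3)] $d=2$, $\mu=(n-m,m)$ with $m\in\{3,4\}$, $\gcd(m,n)=1$, $p\nmid n-m$, and $\zeta$ is a root of $(x^m-1)/(x-1)$. If $m=4$, then $p\neq2$.
\item[(L4)] $d=3$, $\mu=(n-5,3,2)$, $\gcd(n-5,6)=1$, $p\nmid n-5$, and $\Phi_6(\zeta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ have order $s$ and multiplicity $q$ in $P$. Then $q$ is the largest power of $p$ such that $sq$ divides the least common multiple of the lengths of some set of at most $d$ cycles. Choose such a set $I$ of least cardinality and, subject to this, of greatest total length. Call its cycles \emph{active} and the others \emph{spare}. Put $e=d-|I|$.

Assign each prime $\ell\mid sq$ to an active cycle whose length is divisible by the $\ell$-part of $sq$. By minimality every active cycle receives a prime, so at most four active cycles are short. For any cycle $A$, let $\zeta_A$ be the product of the $\ell$-parts of $\zeta$ over the primes $\ell$ assigned to $A$. Let $q_A=q$ if $p$ is assigned to $A$, and $q_A=1$ otherwise. For a $g$-stable set $X$ containing $k$ active cycles, put
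\[
\cE(X)=\Bigl\{j\geq0\Bigm|\prod_{A\subseteq X}f_{\zeta_A,q_A}\in R_{k+j}(X)\Bigr\}.
\]
For $X=\Omega$ the product is $f_{\zeta,q}$. So $\zeta$ is full if $e\in\cE(\Omega)$, by Proposition \ref{prop:test}(a). By \eqref{eq:prod}, $\cE(X)+\cE(Y)\subseteq\cE(X\cup Y)$ for disjoint $X$ and $Y$.

Call an active cycle $Z$ \emph{special} if $\zeta_Z=1$, so that $p$ is the only prime assigned to it. There is at most one special cycle. If it exists, then the choices of $q$ and $I$ show three things: $q>1$ is the $p$-part of $o$, no other active cycle has length divisible by $q$, and no cycle longer than $Z$ has length divisible by $q$. Lemma \ref{lem:R}(a) and (b) give
\begin{equation}\label{eq:E}
\begin{aligned}
0&\in\cE(A)&&\text{if $A$ is not special,}\\
[1,c(A)-1]&\subseteq\cE(A)&&\text{if $A$ is long and active,}\\
[2,c(A)]&\subseteq\cE(A)&&\text{if $A$ is long and spare.}
\end{aligned}
\end{equation}
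Call a cycle \emph{tight} if it is active, not special, and of length $2$. There is at most one tight cycle, and there is none if $p=2$. A cycle that is neither special nor tight can serve as $X$ or $Y$ in Lemma \ref{lem:R}(e), with degree $1$ if it is active and degree $0$ if it is spare.

We also need the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $Z$ is special. Let $X$ be a union of cycles whose lengths are not divisible by $q$, with $2(d-1)<|X|$. If $f_{\zeta,1}\in R_{d-1}(X)$, then $\zeta$ is full.
\end{itemize}
To prove it, write $\zeta^i=\sum_k c_k[g^iu_k,u_k']$ with $u_k,u_k'$ basic on $X$. Take $a\in Z$, and take $b_k,b_k'\in X$ not used in $u_k,u_k'$ respectively. Then
\[
\sum_kc_k\bigl[g^i((a-b_k)\otimes u_k),(a-b_k')\otimes u_k'\bigr]=\zeta^i\delta_{|Z|}(i)+r(i),
\]
where $r$ has period $L$, the order of $g$ on $X$. Since $\zeta^L=1$ and $p\mid o/L$, we have $\sum_{i=0}^{o-1}\zeta^{-i}r(i)=0$. The corresponding sum for the first term is $o/|Z|\neq0$, so Proposition \ref{prop:test}(b) applies.

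\subsubsection*{Case 1: at least five short cycles are spare.}
Set five of them aside. By Lemma \ref{lem:R}(e), two of them together with the special cycle, if there is one, form a set whose $\cE$ contains $0$. The other three form a set whose $\cE$ contains $0$ and $1$.

Group the remaining short spare cycles into triples of equal length. This leaves over at most $110$ points, so the triples cover at least $n'-40-50-110$ points. By Lemma \ref{lem:R}(d), the set $\cE$ of their union contains every integer from $0$ to $\max(0,(n'-200)/6)$. Adding these sets to those in \eqref{eq:E} gives every integer from $0$ to $K(g)-|I|$. In particular $e\in\cE(\Omega)$.

\medskip
In the remaining cases $n'\leq80$. So a long cycle exists, and $K(g)=\sum c(A)$.

\subsubsection*{Case 2: there is no special cycle.}
Since $c(A)\geq3$, \eqref{eq:E} gives $e\in\cE(\Omega)$ unless $e=1$ and all active cycles are short. In that event let $B$ be a long cycle; it is spare. If some active cycle has length at least $5$, then $1\in\cE(\Omega)$ by Lemma \ref{lem:R}(c). If two cycles other than $B$ are not tight, then $1\in\cE(\Omega)$ by Lemma \ref{lem:R}(e) with $A=B$.

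Otherwise $g$ consists of $B$, possibly a tight cycle, and at most one further cycle, which is spare or is active of length $3$ or $4$. This gives one of the triples $(d,\mu,\zeta)$ in (L1)--(L4). The divisibility conditions are checked at the end.

\subsubsection*{Case 3: the special cycle $Z$ is long.}
If $e\geq1$, then $e\in\cE(\Omega)$ by \eqref{eq:E}. Let $e=0$. If two cycles other than $Z$ are not tight, use Lemma \ref{lem:R}(e) with $A=Z$. If there is exactly one such cycle and its length is not divisible by $q$, use $(*)$ with $X=\Omega\setminus Z$. Otherwise $g$ consists of $Z$, possibly a tight cycle, and at most one spare cycle. This leads to (L1) or (L2).

\subsubsection*{Case 4: the special cycle $Z$ is short.}
Now no long cycle has length divisible by $q$. Let $X$ be the union of the long cycles and of the active cycles other than $Z$. Then $2d\leq2K(g)<|X|$. By \eqref{eq:E} and $(*)$, we may assume that $e=1$ and that all active cycles are short. Fix a long cycle $B$. If $|Z|\geq5$, apply Lemma \ref{lem:R}(c) to $Z$ and $B$. If another active cycle has length at least $5$, apply Lemma \ref{lem:R}(c) to that cycle and $B$, and then use $(*)$. So we may assume that all active cycles have length at most $4$. Then $|Z|=q\in\{2,3,4\}$.

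Take $a_1\in Z$ and $a_2=ga_1$. If $q>2$, put $a_0=g^{-1}a_1$. If $q=2$ and there is a second $2$-cycle, take $a_0$ in that cycle. In either situation choose distinct points $b,gb,b'\in B$, and put
\[
u'=(a_0-b)\otimes(a_1-b'),\qquad u=u'-(a_0-gb)\otimes(a_2-b').
\]
The element $N_1$ kills the tuples inside $B$, and $N_1(b,a_1)=N_1(gb,a_2)$. Hence $N_1u=N_1(a_0,a_1)-N_1(a_0,a_2)$, and
\[
[N_1u,u']=\frac oq\quad(q=2,4),\qquad [N_1u,u']=\frac o3(1-\sigma)\quad(q=3).
\]
Let $Y$ be the union of the $d-2$ active cycles other than $Z$. Then $\zeta^i=\sum_kc_k[g^iu_k,u_k']$ for some basic tensors $u_k,u_k'$ of degree $d-2$ on $Y$. Therefore
\[
\sum_kc_k[N_\zeta(u\otimes u_k),u'\otimes u_k']=[N_1u,u'].
\]
By Proposition \ref{prop:test}(b), $\zeta$ is full if $q=4$, or if $q=2$ and there is a second $2$-cycle.

Let $q=3$, and suppose that some cycle $C\neq Z,B$ is not tight. Choose $v_k\in C$ not used in $u_k$, and put $u_k''=(a_0-b)\otimes(v_k-b')\otimes u_k$. The tuples involving $v_k$ have too many entries outside $Z\cup B$ to contribute, so
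\[
\sum_kc_k[N_\zeta u_k'',u'\otimes u_k']=[-N_1(a_0,b'),u']=\frac{o}{3|B|}(1+\sigma).
\]
One of $1\pm\sigma$ is nonzero on $D^\nu$, so $\zeta$ is full. If there is no such $C$, we are led to (L3) or (L4).

Finally let $q=2$, with $Z$ the only cycle of even length. If there are two cycles other than $Z$ and $B$, then $1\in\cE(\Omega\setminus Z)$ by Lemma \ref{lem:R}(e) with $A=B$, and $(*)$ applies. Otherwise we are led to (L2) or (L4).

\medskip
It remains to check the divisibility conditions. By the choice of $I$, the prime power assigned to an active cycle of length at most $4$ divides the length of no longer cycle. This gives the parity and coprimality conditions, except when $\mu=(n-4,4)$, $s=4$ and $n$ is even. In that case $f_{\zeta,1}=f_{-\zeta,1}f_{-1,1}\in R_2(\Omega)$ by Lemma \ref{lem:R}(a), so $\zeta$ is full. In (L3) and (L4) we also need $p\nmid|B|$. If $q>1$, this follows from coprimality. If $q=1$ and $p\mid|B|$, the set $I\cup\{B\}$ would contradict the maximality of $q$.
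\end{proof}

\begin{proposition}\label{prop:small}
Let $n>80$ and $1\leq d\leq K(g)$. Then $Q=P$, except in cases 1--7 of Theorem \ref{thm:main}, where $Q$ is as stated there.
\end{proposition}

\begin{proof}
Cases 1--7 all fall under (L1)--(L4), so it suffices to find the multiplicity of $\zeta$ in $Q$ in these four situations. Lemma \ref{lem:natural} settles (L1) and gives cases 1 and 2. Below, $B$ is a longest cycle and $b,b',b''$ are distinct points of $B$.

\subsubsection*{Case 1: (L2) with $\lambda=(n-2,2)$.}
Write $g=\tau g'$, where $\tau=(a_0\,a_1)$ is a $2$-cycle of $g$. Regard $M^\lambda$ as the span of the $2$-subsets, and put
\[
\varphi(v)=\sum_{c\neq a_0,a_1}\bigl(v_{\{a_0,c\}}-v_{\{a_1,c\}}\bigr)\,c .
\]
This is an $S_{n-2}$-homomorphism. By (F3) it maps $S^\lambda$ into $S^{(n-3,1)}$. It is onto, since the polytabloid $(a_0-c'')(c-c')$ maps to $c-c'$. Also $\langle(1-\tau)v,v'\rangle=\langle\varphi v,\varphi v'\rangle$. Hence $(1-\tau)V\cong D^{(n-3,1)}$.

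Let $p\neq2$. The involution $g^{o/2}$ is the product of the $2$-cycles of $g$, and it acts as $-1$ on the generalized $(-1)$-eigenspace of $g$. So this space is the sum of its intersections with the spaces $(1-\tau)V$, on which $g=-g'$. Thus the multiplicity of $-1$ in $Q$ equals that of $1$ in the minimal polynomial of $g'$ on $D^{(n-3,1)}$. Lemma \ref{lem:natural} now gives cases 3 and 4.

Let $p=2$. Then $g'$ has odd order, and by Lemma \ref{lem:natural} it fixes no nonzero vector of $(1-\tau)V$. So $(x+1)^2\nmid Q$, whereas $-1$ is a double root of $P$. As $1\in R_2(B)$, we have $x+1\mid Q$. This again agrees with cases 3 and 4.

\subsubsection*{Case 2: (L3) or (L4), first part.}
In (L3), let $a_0,a_1$ be consecutive points of the $m$-cycle, and put $u=(a_0-b)\otimes(a_1-b')$. The element $N_\zeta$ kills $(b,b')$, and the other three tuples of $u$ give
\begin{equation}\label{eq:theta}
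[N_\zeta u,u]=|B|+2+(\zeta+\zeta^{-1})\sigma .
\end{equation}
Let $\lambda=(n-2,2)$. If $\Phi_m(\zeta)=0$, then \eqref{eq:theta} acts on $D^\nu$ as $n-2$, so $\zeta$ is full unless $p\mid n-2$. If $m=4$ and $\zeta=-1$, the polytabloid $(a_0-a_2)(a_1-a_3)$ is a $\zeta$-eigenvector of norm $4\neq0$, so $\zeta$ is full.

In (L4), let $\{a_0,a_1,a_2\}$ and $\{c_0,c_1\}$ be the short cycles, and put
\[
u_1=(a_0-b)\otimes(a_1-b')\otimes(c_0-b''),\qquad u_2=(c_0-b)\otimes(c_1-b')\otimes(a_0-b'').
\]
The element $N_\zeta$ kills every tuple that misses one of the short cycles. Using $\zeta^2+\zeta^4=-1$ and $\zeta^3=-1$, we obtain
\[
[N_\zeta u_1,u_1]=n-3-\sigma,\qquad[N_\zeta u_2,u_2]=(n-3)(1-\sigma).
\]
If both elements annihilate $D^\nu$, then $\sigma$ acts as the nonzero scalar $n-3$, and this scalar is $1$. So $\zeta$ is full unless $\lambda=(n-3,3)$ and $p\mid n-4$.

\subsubsection*{Case 3: (L3) or (L4) with $\lambda=(n-d,d)$ and $p\mid n-2d+2$.}
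Put $m=6$ in (L4). Let $N$ be $(x^o-1)/\Phi_m$ evaluated at $g$. We show that $NV=0$. Let $M_j$ be the span of the $j$-subsets of $\Omega$. Let $\partial$ send a set to the sum of its maximal proper subsets, and let $\partial^*$ be the adjoint map.

On the span of a $g$-orbit of length $L$, the operator $N$ is zero if $m\nmid L$, and it always has rank at most $\deg\Phi_m=2$. It has rank $2$ if $L=m$, since $p\nmid o/m$. The numbers of orbits of length divisible by $m$ on subsets of sizes $d-2$, $d-1$, $d$ are $0$, $1$, $2$ respectively. The orbit of $(d-1)$-subsets has length $m$ and avoids $B$. Hence
\[
NM_{d-2}=0,\qquad\dim NM_{d-1}=2,\qquad\dim NM_d\leq4 .
\]
For a set $X$ in that orbit, $\partial N(X\cup\{b\})=NX$. So $\partial$ maps $NM_d$ onto $NM_{d-1}$, and its kernel on $NM_d$ has dimension at most $2$. The map $\partial^*$ is injective on $NM_{d-1}$, as one sees from the sets containing $b$. On $NM_{d-1}$ we also have $\partial\partial^*=\partial^*\partial+(n-2d+2)=0$. Therefore this kernel is $\partial^*NM_{d-1}$. Since $S^\lambda\subseteq\ker\partial$, we get $NS^\lambda\subseteq\operatorname{im}\partial^*\subseteq S^{\lambda\perp}$.

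Thus $Q$ divides $P/\Phi_m$. If $p\nmid m$, the roots of $\Phi_m$ are not roots of $P/\Phi_m$. If $p\mid m$, each root $\zeta$ of $\Phi_m$ is a simple root of $P/\Phi_m$. It is also a root of $Q$, because $f_{\zeta,1}\in R_{d-2}(\Omega\setminus B)R_2(B)$ by Lemma \ref{lem:R}(a) and (b). This gives cases 5 and 7.

\subsubsection*{Case 4: (L2) or (L3) with $\lambda=(n-2,1,1)$.}
Here $p\neq2$ and $V\cong\Lambda^2D$, where $D=D^{(n-1,1)}$ \cite{Pe}. If $\zeta=1$, then $p=m=3$, and \eqref{eq:theta} acts on $D^\nu$ as $n\neq0$. So $\zeta$ is full.

Let $\zeta\neq1$, and write $D_\eta$ for the generalized $\eta$-eigenspace of $g$ on $D$. Then $D_\zeta\neq0$, and $\Lambda^2D$ contains $D_\zeta\otimes D_1$. If $g$ has three cycles or $p\nmid n$, the result for $d=1$ shows that $D_1$ has a Jordan block whose size is the $p$-part of $o$. So $\zeta$ is full.

There remains $\mu=(n-m,m)$ with $m\in\{2,3,4\}$, $\gcd(m,n)=1$ and $p\mid n$. Now $g$ is semisimple. Its eigenvalues on $D$ are the nontrivial $m$th and $(n-m)$th roots of unity, each occurring once. So $\zeta$ is an eigenvalue on $\Lambda^2D$ exactly when it is a product of two distinct nontrivial $m$th roots of unity. This happens only when $\zeta$ has order $4$, which gives case 6.
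\end{proof}

We now prepare for large levels. Call a list $m_1,\dots,m_k$ of cycle lengths of $g$ \emph{irredundant} if no $m_i$ divides the least common multiple of the others. The $m_i$ are then divisible by $k$ distinct primes respectively, so
\begin{equation}\label{eq:k}
m_1+\dots+m_k\geq k^2 .
\end{equation}
Let $\kappa(g)$ be the maximum of $\sum_i(m_i/5+24)$ over all irredundant lists. Write $g=hg_0$, where $h$ is the product of the cycles whose length is an isolated prime in $\{3,5,7\}$. Then $h$ moves at most $15$ points, and $\langle g\rangle=\langle h\rangle\times\langle g_0\rangle$.

\begin{lemma}\label{lem:separate}
Let $n\geq\kappa(g)+47$. There is an admissible pair of size at most $\kappa(g)+32$, whose support avoids $\supp h$, which detects every nonidentity element of $\langle g_0\rangle$. Consequently, if $\alpha=\sum_{w\in\langle g_0\rangle}w\alpha_w$ with $\alpha_w\in F\langle h\rangle$, then
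\begin{equation}\label{eq:extract}
z_\cS\,w^{-1}\alpha\,y_\cT=z_\cS\,\alpha_w\,y_\cT .
\end{equation}
\end{lemma}

\begin{proof}
Call a cycle \emph{weak} if its length lies in $\{2,3,4,5,6,7,9\}$ and no other cycle has that length. The weak cycles cover at most $36$ points. Let $L$ be the least common multiple of the lengths of the other cycles, and choose an irredundant list of those lengths whose least common multiple is $L$.

For each $m$ in the list we take a pair of size at most $m/5+24$ that detects $g^i$ whenever $m\nmid i$. If $m=8$ or $m\geq10$, use Lemma \ref{lem:onecycle}. Otherwise there are two cycles $A,B$ of length $m$, and we take $\cT=\{(a_0\,b_0)\}$ and $\cS=\{(a_i\,b_i):0<i<m\}$.

For each weak cycle of length $m\in\{2,4,6,9\}$ we add a pair that uses some new points outside the weak cycles. For $m=2,4,6$, list $\Z/m$ as
\[
0,1;\qquad 0,1,3,2;\qquad 0,1,5,2,4,3.
\]
The consecutive differences run through all nonzero residues; these are the classical sequencings of cyclic groups, see \cite{Go}. For each two consecutive terms $j,j'$, take a new point $v$, and put $(j\,v)$ in $\cT$ and $(j'\,v)$ in $\cS$. For $m=9$, take two new points $v,v'$ and put
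\[
\cT=\{(0\,3),(1\,4),(8\,v),(5\,v')\},\qquad
\cS=\{(3\,6),(7\,1),(5\,8),(0\,v),(4\,v')\}.
\]
The four members of $\cT$ detect the rotations by $3,7,5$, by $2,6,4$, by $1$, and by $8$ respectively. In every case the transpositions form a path, and the pair detects $g^i$ if $L\mid i$ and $m\nmid i$. These pairs need at most $11$ new points, which are available, and their total size is at most $32$.

If the union of all these pairs does not detect $g_0^i$, then $i$ is divisible by every cycle length, except perhaps those of weak cycles of length $3$, $5$ or $7$. Such a length is either isolated or divides one of the other lengths. Hence $g_0^i=1$. Equation \eqref{eq:extract} follows from Proposition \ref{prop:pair}(a), since $h$ commutes with $y_\cT$.
\end{proof}

The next lemma explains cases 8 and 9. Its statement about $3$-cycles is Wales's characterization of the basic spin module \cite{W}; see also \cite{B}.

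\begin{lemma}\label{lem:spin}
Let $p=2$ and $n\geq10$. A $3$-cycle, or a $5$-cycle, has no nonzero fixed vector in $D^\lambda$ exactly when $\lambda=\beta_n$. An element of type $(5,3,1^{n-8})$ has none exactly when $\lambda\in\{\beta_n,\gamma_n\}$.
\end{lemma}

\begin{proof}
Let $G$ be generated by two disjoint $3$-cycles. For groups of odd order, the dimension of the fixed space is additive over composition factors. The decomposition matrix of $S_7$ \cite[Appendix]{J} gives the following Brauer character values, and hence the following dimensions of fixed spaces.
\[
\begin{array}{c|rrrr|ccc}
\lambda&1^7&3\,1^4&3^21&5\,1^2&\text{$3$-cycle}&\text{$5$-cycle}&G\\\hline
(7)&1&1&1&1&1&1&1\\
(6,1)&6&3&0&1&4&2&2\\
(5,2)&14&2&-1&-1&6&2&2\\
(4,3)&8&-4&2&-2&0&0&0\\
(4,2,1)&20&-4&-1&0&4&4&0
\end{array}
\]
So, in any module for a symmetric group of degree at least $7$, a $3$-cycle has a nonzero fixed vector if and only if a $5$-cycle has one. Apply this to the fixed space of a $3$-cycle. It follows that an element of type $(5,3,1^{n-8})$ has a nonzero fixed vector if and only if $G$ has one.

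Let $\mathcal F_n$ be the set of $\lambda$ with $(D^\lambda)^G=0$. We show by induction that $\mathcal F_n\subseteq\{\beta_n,\gamma_n\}$, starting from $n=7$. By Kleshchev's branching theorem \cite[\S11.2]{K}, if removing a normal node from $\lambda$ leaves a $2$-regular partition, then that partition labels a composition factor of the restriction of $D^\lambda$ to $S_{n-1}$. The last node of row $j$ is normal if $\lambda_i-\lambda_{i+1}$ is odd for all $i<j$, because then no addable node above it has the same residue.

Let $\lambda\in\mathcal F_n$ with $n\geq8$. Let $j$ be least such that lowering $\lambda_j$ by one leaves a $2$-regular partition $\lambda^-$. Then $\lambda_1,\dots,\lambda_j$ are consecutive integers, so $\lambda^-\in\{\beta_{n-1},\gamma_{n-1}\}$. Hence $\lambda$ is $\beta_n$, $\gamma_n$, $(b+3,b)$, $(b+3,b,1)$ or $(4,3,2)$. For $(b+3,b)$ and $(b+3,b,1)$, lower the second part, or the third part if $\lambda=(5,2,1)$. This gives a composition factor whose label is not in $\mathcal F_{n-1}$, a contradiction. The composition factors of $S^{(4,3,2)}$ are $D^{(4,3,2)}$ and $D^{(8,1)}$, once each \cite[Appendix]{J}. The $G$-fixed space of $S^{(4,3,2)}$ has dimension at least the Kostka number $K_{(4,3,2),(3,3,1,1,1)}=6$, while that of $D^{(8,1)}$ has dimension $4$. So $(4,3,2)\notin\mathcal F_9$, and the induction is complete.

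The Clifford algebra of the quadratic form $\sum x_i^2+\sum x_ix_{i+1}$ on $F^{n-1}$ has generators $s_i$ with $s_i^2=1$, $s_is_{i+1}+s_{i+1}s_i=1$, and $s_is_j=s_js_i$ for $|i-j|>1$. The element $c=s_is_{i+1}$ satisfies $1+c+c^2=0$. So this algebra is a nonzero quotient of $FS_n$, and in some simple module a $3$-cycle fixes no nonzero vector. That module is not $D^{\gamma_n}$, since repeating the step $\lambda\mapsto\lambda^-$ takes $\gamma_n$ to $(4,2,1)$. Hence it is $D^{\beta_n}$, and the first statement follows.

Finally, induce $D^{\beta_{n-1}}$ to $S_n$. Every point stabilizer in $G$ contains a $3$-cycle. By Mackey's formula, $G$ has no nonzero fixed vector in the induced module, whereas a $3$-cycle has one. So some composition factor has its label in $\mathcal F_n\setminus\{\beta_n\}$. Therefore $\gamma_n\in\mathcal F_n$.
\end{proof}

\begin{proposition}\label{prop:large}
If $V$ is $(\kappa(g)+47)$-deep, then $Q=x^o-1$, except in cases 8 and 9 of Theorem \ref{thm:main}, where $Q$ is as stated there.
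\end{proposition}

\begin{proof}
The hypothesis forces $n\geq\kappa(g)+47$. By \eqref{eq:extract} and Proposition \ref{prop:pair}(b),
\begin{equation}\label{eq:ann}
\alpha V=0\iff\alpha_wV=0\text{ for all }w\in\langle g_0\rangle .
\end{equation}
It remains to study $h$. We use the following remark. Let $y\in F\Sym(X)$ be nonzero on $V$, with $|X|\leq24$. Then $yV$ is a module for $\Sym(\Omega\setminus X)$. The simple group $\Alt(\Omega\setminus X)$ acts on it nontrivially, hence faithfully.

\subsubsection*{Case 1: $p\neq2$.}
For four distinct points $a,b,v,v'$, put
\[
y=(1+(a\,v))(1-(b\,v')),\qquad z=(1-(b\,v))(1+(a\,v')).
\]
Then $zwy=0$ if $w$ fixes $v$ and $v'$ and sends $a$ to $b$ or $b$ to $a$. On the standard $3$-dimensional module of $\Sym\{a,b,v,v'\}$ we have $zy(b-v')=8(b-v)\neq0$. Conjugation by $(a\,b)(v\,v')$ reverses all four signs, so $zy$ is also nonzero on the sign twist of this module. These two are the only simple $FS_4$-modules on which the normal four-group acts nontrivially. As $p\neq2$, one of them is a composition factor of every module on which that group acts nontrivially. So $zy$ is nonzero on every such module.

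Form such elements for every pair $\{a,b\}=\{j,-j\}$, $j\neq0$, in every cycle of $h$, each time with two new points $v,v'$ fixed by $h$. There are at most six pairs. Let $\bar y$ and $\bar z$ be the products of these elements. By the remark, applied repeatedly, $\bar z\bar y$ is nonzero on $V$. A nontrivial rotation of a cycle of odd length sends some $j\neq0$ to $-j$, so $\bar zh^i\bar y=0$ whenever $h^i\neq1$. Hence $F\langle h\rangle$ acts faithfully on $V$. By \eqref{eq:ann}, so does $F\langle g\rangle$.

\subsubsection*{Case 2: $p=2$.}
Now $h$ is semisimple. Let $L$ be the order of $g_0$, which is prime to that of $h$. By \eqref{eq:ann},
\[
Q=\prod_\eta(x^L-\eta^L),
\]
where $\eta$ runs over the distinct eigenvalues of $h$.

Let $W\neq0$ be a common eigenspace of some of the cycles of $h$, and let $c$ be another cycle of $h$, of length $\ell$. By the remark, $c$ acts nontrivially on $W$. It is conjugate in $\Sym(\supp c)$ to each of its nonidentity powers, so all primitive $\ell$th roots of unity are eigenvalues of $c$ on $W$.

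If $\ell=7$, then $1$ is an eigenvalue too. To see this, take disjoint $3$-cycles $\pi,\pi'$ in $\Sym(\supp c)\cong S_7$. By Lemma \ref{lem:step}, $(1-\pi)(1-\pi')$ is nonzero on $W$. Since $\langle\pi,\pi'\rangle$ has odd order, it is nonzero on some $S_7$-composition factor of $W$. It annihilates $D^{(6,1)}$, so this factor has dimension $1$, $8$, $14$ or $20$. The six primitive $7$th roots of unity occur equally often on the factor, so $1$ occurs as well.

Hence a root $\eta$ of $x^{o/L}-1$ is an eigenvalue of $h$ if and only if those $3$- and $5$-cycles of $h$ whose length does not divide the order of $\eta$ have a common nonzero fixed vector. By Lemma \ref{lem:spin}, this fails in exactly two situations. The first is that $\lambda=\beta_n$ and the order of $\eta$ is not divisible by $t$. The second is that $\lambda=\gamma_n$, $t=15$, and the order of $\eta$ is prime to $15$. These give cases 8 and 9.
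\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $m_1,\dots,m_k$ be an irredundant list attaining $\kappa(g)$. A long cycle $A$ satisfies $c(A)\geq|A|/6+(|A|-10)/3$. Therefore
\[
K(g)\geq\frac{n-200}{6}+\sum_{i=1}^k\frac{m_i-10}{3}.
\]
By \eqref{eq:k},
\[
K(g)-\kappa(g)\geq\frac{n-200}{6}+\frac{2}{15}k^2-\frac{82}{3}k\geq1633-1401>48 .
\]
Also $K(g)\leq(n-5)/2$. So cases 1--7 have $d\leq K(g)$, and cases 8 and 9 have $d>K(g)$.

The case $d=0$ is trivial, and Proposition \ref{prop:small} covers $1\leq d\leq K(g)$. Let $d>K(g)$. Then $d$ exceeds the length of every irredundant list, so $P=x^o-1$. By Lemma \ref{lem:deep}, $V$ is $(\kappa(g)+47)$-deep, and Proposition \ref{prop:large} applies.
\end{proof}

\section{Proof of the theorem on alternating groups}\label{sec:alt}

The restriction of $V$ to $A_n$ is either simple or the sum of two non-isomorphic simple modules $V^+$ and $V^-$, which odd permutations interchange. This holds in every characteristic; see \cite{B} for $p=2$. Only the second case needs attention.

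\begin{lemma}\label{lem:split}
If $V=V^+\oplus V^-$, then $V$ is $(n/2-1)$-deep.
\end{lemma}

\begin{proof}
Let $|Y|\geq n/2+1$, and let $\tau\in\Sym(Y)$ be a transposition. Suppose that $\Alt(Y)$ fixes a nonzero vector of $V$. Applying $\tau$, we see that it does so in both $V^+$ and $V^-$. By (F1), the dual of $V^+$ is one of these two modules. So we may choose a nonzero $v\in V^+$ and a nonzero functional $\phi$ on $V^+$, both fixed by $\Alt(Y)$. The function $f(w)=\phi(wv)$ on $A_n$ is nonzero, and it is invariant under $\Alt(Y)$ on both sides.

For $w\in A_n$ we have $|Y\cap wY|\geq2$. So there are transpositions $\tau',\tau''\in\Sym(Y)$ with $\tau'w\tau''=w$. Then $f(\tau w\tau)=f(\tau\tau'w\tau''\tau)=f(w)$. Thus $f$ is a nonzero matrix coefficient of both $V^+$ and $V^-$. This is impossible for non-isomorphic simple modules.
\end{proof}

\begin{lemma}\label{lem:even}
Let $A$ be a cycle of length $m\geq199$. There is an admissible pair of even permutations, supported in $A$ and of size at most $m/5+148$, which detects $g^i$ whenever $m\nmid i$.
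\end{lemma}

\begin{proof}
Write $m=21r+5s$ with $0\leq s\leq20$. Then $r\geq5$. Choose an increasing sequence of integers $(u_j)_{j\in\Z}$ with gaps $21$ or $5$, such that $u_{j+r+s}=u_j+m$ and $u_j=21j$ for $-4\leq j\leq1$. We have $u_j\equiv j\pmod4$ and $u_{j+4}-u_j\leq84$. So the sets $u_j+\{0,4,\dots,80\}$ cover $\Z$, and only the one with $j=0$ contains $0$.

Let $U$ be the image of the sequence in $\Z/m$, with $0$ replaced by $4$. Then $U+\{0,4,\dots,80\}$ is the set of nonzero residues, and the elements of $U$ are at cyclic distance at least $5$ from one another. Put
\[
\pi_j=(j\ \ j+1)(j+2\ \ j+3),\qquad\cS=\{\pi_0,\pi_4,\dots,\pi_{80}\},\qquad\cT=\{\pi_{-u}:u\in U\}.
\]
This pair detects $g^i$ exactly when $m\nmid i$. Its size is at most $84+4(m/21+16)\leq m/5+148<m$. Cut the cycle at a point outside the support, and order the $\pi_j$ from left to right. Each of them then moves a new point, so the pair is admissible.
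\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Let $V=V^+\oplus V^-$. If $g$ commutes with an odd permutation, then $V^+$ and $V^-$ are isomorphic as $F\langle g\rangle$-modules, and we are done. Otherwise the cycle lengths of $g$ are odd and distinct. The longest cycle $A$ then has length $m\geq2\sqrt n-1\geq199$. Let $(\cS_0,\cT_0)$ be the pair of Lemma \ref{lem:even}, and let $X$ be its support. Since $|X|\leq m-2$, there is a transposition $\tau$ supported in $A\setminus X$.

Let $\alpha\in F\langle g\rangle$ be nonzero on $V$. We must show that it is nonzero on both summands. Write $\alpha=\sum_{j=0}^{m-1}g^j\alpha_j$ with $\alpha_j\in F\langle g^m\rangle$. After multiplying by a power of $g$, we may assume that $\alpha_0$ is nonzero on $V$. By Proposition \ref{prop:pair}(a),
\[
\theta:=z_{\cS_0}\,\alpha\,y_{\cT_0}=z_{\cS_0}y_{\cT_0}\,\alpha_0 .
\]
The permutation $g^m$ fixes $A$ pointwise, so $\kappa(g^m)\leq(n-m)/5+24\sqrt n$ by \eqref{eq:k}. Since $n\geq10^4$,
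\[
|X|+\kappa(g^m)+47\leq\frac n5+24\sqrt n+195\leq\frac n2-1 .
\]
Apply Lemma \ref{lem:separate} to $g^m$ as a permutation of $\Omega\setminus X$. It gives a pair $(\cS,\cT)$ and an element $w\in\langle g^m\rangle$ such that $z_\cS w^{-1}\alpha_0y_\cT=z_\cS\alpha'y_\cT$. Here $\alpha'$ is nonzero on $V$ and involves at most $15$ points, all outside the supports of the two pairs. Therefore
\[
z_\cS\,w^{-1}\theta\,y_\cT=z_{\cS\cup\cS_0}\,\alpha'\,y_{\cT\cup\cT_0}.
\]
The right side is nonzero on $V$ by Lemma \ref{lem:split} and Proposition \ref{prop:pair}(b). So $\theta$ is nonzero on $V$. It lies in $FA_n$ and commutes with $\tau$, so it is nonzero on both $V^+$ and $V^-$. As $y_{\cT_0}\in FA_n$ preserves each summand, $\alpha$ is nonzero on both as well.
\end{proof}

\end{document}
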